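\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathrsfs}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\BMOA}{BMOA}

\newcommand{\abs}[1]{{\lvert#1\rvert}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbD}{{\mathbb D}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\scrC}{\mathscr{C}}
\newcommand{\bbf}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bone}{\mathbf 1}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\numberwithin{equation}{section}

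\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Hankel operators with finitely many singular values]
{Inverse spectral theory for Hankel operators with finitely many singular values: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
G\'erard and Pushnitski parametrised the bounded Hankel operators $\Gamma$ for which
$\Gamma^*\Gamma$ has finite spectrum by two interlacing sequences of numbers and two
sequences of inner functions. We give a short self-contained proof of their theorem,
based on an explicit formula for the whole Schmidt decomposition of the operator.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec.a}

\subsection{Overview}

The integration of the cubic Szeg\H{o} equation \cite{GG} leads to an inverse problem:
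recover a Hankel operator from spectral information about this operator and about the
one obtained by deleting the first row of its matrix.
G\'erard and Grellier \cite{GGAst} solved this problem for compact operators.
G\'erard and Pushnitski \cite{GP} solved it for bounded operators whose modulus has
finite spectrum, with infinite multiplicities allowed.

The purpose of this paper is to give a simpler proof of the main theorem of \cite{GP},
in full generality. The simplifications are as follows.
\begin{itemize}
\item
Surjectivity of the spectral map is derived from one formula, which expresses the Hankel
operator through Hankel operators with inner symbols. The formula displays the whole
spectrum, so no argument is needed to exclude additional singular values.
\item
The complex Cauchy matrix in the inversion formula is inverted by a single Neumann
series, which converges uniformly on the closed polydisk.
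\item
The structure theorem for Schmidt subspaces \cite{GPSchmidt}, on which \cite{GP} relies,
is not used. For the operators considered here it comes out of the proof.
\end{itemize}
We assume only linear algebra and the first facts about Hardy spaces.

\subsection{Hankel operators and model spaces}

We write $\bbD$ for the open unit disk, $\calH^2\subset L^2(\bbT)$ for the Hardy space,
$P$ for the orthogonal projection onto $\calH^2$, and $S$ for multiplication by $z$.
Inner products are linear in the first argument.
A symbol $u\in\BMOA(\bbT)$ defines two bounded anti-linear Hankel operators on $\calH^2$
(see \cite{Peller} for background):
\[
H_uf=P(u\overline f),\qquad K_u=S^*H_u=H_uS=H_{S^*u}.
\]
Since $(H_uf,g)=(u,fg)=(H_ug,f)$, the linear operator $H_u^2$ is self-adjoint and
$(H_u^2f,f)=\norm{H_uf}^2$; the same holds for $K_u$.
From $SS^*=I-(\cdot,1)1$ and $H_u1=u$ we get
\begin{equation}\label{a1}
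H_uf=zK_uf+(u,f),\qquad K_u^2=H_u^2-(\cdot,u)u.
\end{equation}
For $s\geq0$, put
\[
E_H(s)=\Ker(H_u^2-s^2I),\qquad E_K(s)=\Ker(K_u^2-s^2I).
\]
If $s>0$, then $s^{-1}H_u$ is an isometric anti-linear involution of $E_H(s)$,
and $s^{-1}K_u$ is one of $E_K(s)$.

Let $e_w(z)=(1-\overline wz)^{-1}$, $w\in\bbD$, be the reproducing kernel of $\calH^2$.
For $a\in\calH^\infty$, the operator $T_a$ of multiplication by $a$ satisfies
$T_a^*e_w=\overline{a(w)}e_w$.
Summing the series $(H_ue_w)(z)=\sum_{m,n\geq0}\wh u(m+n)z^mw^n$, and the same series for
$S^*u$, we find for $z\neq w$
\begin{equation}\label{a2}
(H_ue_w)(z)=\frac{zu(z)-wu(w)}{z-w},\qquad
(K_ue_w)(z)=\frac{u(z)-u(w)}{z-w}.
\end{equation}

Let $\theta$ be an inner function. Then $H_\theta$ annihilates $z\theta\calH^2$ and acts on
its orthogonal complement as the involution $f\mapsto\theta\overline f$.
Likewise, $K_\theta$ annihilates $\theta\calH^2$ and acts on its orthogonal complement as the
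involution $f\mapsto\overline z\theta\overline f$.
Hence $H_\theta^2$ and $K_\theta^2$ are the orthogonal projections onto the model spaces
\[
\Ran H_\theta=\calH^2\ominus z\theta\calH^2,\qquad
\Ran K_\theta=\calH^2\ominus\theta\calH^2.
\]
Note that $H_\theta1=\theta$ and $H_\theta\theta=1$.

\subsection{Finite spectrum: direct spectral problem}

Set
\[
\Sigma_H(u)=\{s\geq0: u\not\perp E_H(s)\},\qquad
\Sigma_K(u)=\{s\geq0: u\not\perp E_K(s)\}.
\]
The next proposition, proved in Section~\ref{sec.c}, provides the spectral data.

\begin{proposition}\label{prp.direct}
Suppose that $u\in\BMOA(\bbT)$, $u\not\equiv0$, and that $H_u^2$ has finite spectrum.
\begin{enumerate}[\rm (i)]
\item
There is $N\geq1$ such that $\Sigma_H(u)=\{s_j\}_{j=1}^N$ and
$\Sigma_K(u)=\{\wt s_k\}_{k=1}^N$, where
\begin{equation}\label{a3}
s_1>\wt s_1>s_2>\wt s_2>\dots>s_N>\wt s_N\geq0.
\end{equation}
\item
Let $u_j$ and $\wt u_k$ be the orthogonal projections of $u$ onto $E_H(s_j)$ and
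$E_K(\wt s_k)$, and let $h_j=s_j^{-1}H_uu_j$.
There are inner functions $\psi_j$, $\wt\psi_k$ such that
\begin{equation}\label{a4}
u_j=\psi_jh_j,\qquad K_u\wt u_k=\wt s_k\wt\psi_k\wt u_k,\qquad j,k=1,\dots,N.
\end{equation}
\end{enumerate}
\end{proposition}

Relations \eqref{a4} determine these inner functions, with one exception: if $\wt s_N=0$,
then $\wt\psi_N$ is arbitrary. In that case it carries no information, and we agree to
take $\wt\psi_N=1$. The \emph{spectral data} of $u$ are
\[
\Lambda(u)=\bigl(\{s_j\}_{j=1}^N,\{\wt s_k\}_{k=1}^N,
\{\psi_j\}_{j=1}^N,\{\wt\psi_k\}_{k=1}^N\bigr).
\]
These are the same data as in \cite{GP}, although the definition there is phrased
differently; see Remark~\ref{rmk.same}.

\subsection{Main result: inverse spectral problem}

With such data we associate the matrix
\begin{equation}\label{a5}
\scrC(z)=\biggl\{\frac{s_j-z\wt s_k\psi_j(z)\wt\psi_k(z)}{s_j^2-\wt s_k^2}\biggr\}_{j,k=1}^N,
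\qquad z\in\bbD.
\end{equation}
We denote by $\bh$, $\wt\bu$, $\bpsi$ the columns with entries $h_j$, $\wt u_k$, $\psi_j$,
and by $\bone$ the column of ones.

\begin{theorem}[{\cite[Theorem~1.4]{GP}}]\label{thm.main}
\leavevmode
\begin{enumerate}[\rm (i)]
\item
Under the hypotheses of Proposition~\ref{prp.direct}, the matrix $\scrC(z)$ is invertible
for every $z\in\bbD$, and
\begin{equation}\label{a6}
\bh(z)=(\scrC(z)^\top)^{-1}\bone,\qquad \wt\bu(z)=\scrC(z)^{-1}\bpsi(z).
\end{equation}
The data $\Lambda(u)$ determine $u$ through the formula
\begin{equation}\label{a7}
u(z)=\jap{\scrC(z)^{-1}\bpsi(z),\bone}_{\bbC^N}.
\end{equation}
\item
Any numbers $s_j$, $\wt s_k$ satisfying \eqref{a3}, together with any inner functions
$\psi_j$, $\wt\psi_k$, form the spectral data of exactly one $u\in\BMOA(\bbT)$ for which
$H_u^2$ has finite spectrum. This $u$ is given by \eqref{a7}. It is bounded, and it depends
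rationally on $z$, $\psi_j(z)$, $\wt\psi_k(z)$.
\end{enumerate}
\end{theorem}

\subsection{Related results and alternative methods}

Formula \eqref{a7} is due to G\'erard and Grellier \cite{GGAst}, who proved surjectivity
in the compact case by a topological argument.

The proof in \cite{GP} is algebraic, and it is the closest to ours.
There, the invertibility of $\scrC$ is obtained from a contraction estimate inside the disk,
a count of polynomial degrees on the torus, and the maximum principle in each variable.
Next, $H_u$ and $K_u$ are evaluated on the expected eigenvectors, and a further matrix
identity relates the two families of eigenvectors and shows that none of them vanishes.
Finally, an invariant subspace argument excludes any other spectrum.
The inner functions are taken from the structure theorem of \cite{GPSchmidt},
for which a shorter proof, based on Hitt's theorem, is given in \cite{GPshort}.

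Liang and Treil \cite{LT1,LT2}, developing the method of Megretskii, Peller and Treil
\cite{MPT}, reduce surjectivity to the asymptotic stability of a contraction built from
abstract spectral data. They establish stability in the compact case, and pass to inner
functions by means of Clark measures. For general non-compact operators, stability and
surjectivity can fail \cite{GPT}.

\subsection{Some ideas of the proof}

We first replace $\scrC$ by the equivalent matrix $A-\Theta B$, where $A>B\geq0$ are constant
matrices, $A^2-B^2$ has rank one, and $\Theta$ is a matrix inner function.
The inequality $A>B$ gives the following statement.

\begin{theorem}[{\cite[Theorem~1.5]{GP}}]\label{thm.cauchy}
Assume \eqref{a3}. Replace the values $\psi_j(z)$, $\wt\psi_k(z)$ in \eqref{a5} by arbitrary
points $\zeta_j,\wt\zeta_k\in\overline\bbD$, and let $z\in\overline\bbD$.
The resulting matrix $\scrC$ is invertible, and $\norm{\scrC^{-1}}$ is bounded by a constant
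depending only on $\{s_j\}$ and $\{\wt s_k\}$.
\end{theorem}

The main step is to show that the function \eqref{a7} satisfies
\begin{align}
H_u&=\sum_{j=1}^N s_jT_{p_j}H_{\psi_j}T_{p_j}^*
+\sum_{k=1}^N\wt s_kT_{z\wt p_k}K_{\wt\psi_k}T_{z\wt p_k}^*,
\label{a8}\\
K_u&=\sum_{j=1}^N s_jT_{p_j}K_{\psi_j}T_{p_j}^*
+\sum_{k=1}^N\wt s_kT_{\wt p_k}H_{\wt\psi_k}T_{\wt p_k}^*,
\label{a9}
\end{align}
where $p_j$ and $\wt p_k$ are the entries of the right sides in \eqref{a6}, normalised in
$\calH^2$. This takes only a computation of the divided differences \eqref{a2}.
One application of the Pythagorean theorem then shows that both sums are Schmidt
decompositions, and the spectral data can be read off.
We have not found \eqref{a8}, \eqref{a9} in the literature.

Several of the other ingredients are borrowed.
The orthogonal matrix $V$ of Section~\ref{sec.b} appears in \cite[Section~2]{GP}.
The use of the strict contraction $B^{1/2}A^{-1/2}$ comes from \cite{MPT} and
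\cite[Section~3]{LT1}, where it serves to prove asymptotic stability.
Section~\ref{sec.c} is a condensed form of arguments in \cite{GGAst,GP}, and
Lemma~\ref{lma.inner}, with its proof, is from \cite[Section~3.1]{GPSchmidt}.
The first step of Lemma~\ref{lma.iso} is a matrix version of the isometric multipliers of
Sarason \cite{Sarason} and Crofoot \cite{Crofoot}; compare the generalised Crofoot
transform in \cite{Khan}.

\subsection{The structure of the paper}

Section~\ref{sec.b} contains the linear algebra, including Theorem~\ref{thm.cauchy}.
Proposition~\ref{prp.direct} and Theorem~\ref{thm.main}(i) are proved in Section~\ref{sec.c},
and Theorem~\ref{thm.main}(ii) in Section~\ref{sec.d}.

\section{Complex Cauchy matrices}\label{sec.b}

We write $D(\alpha)$ for the diagonal matrix with entries $\alpha_1,\dots,\alpha_N$,
and $\abs{x}$ for the Euclidean norm of $x\in\bbC^N$.

\subsection{The matrices $A$ and $B$}

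We start with a classical fact about rank one perturbations.

\begin{lemma}\label{lma.rankone}
Let $s_1>\dots>s_N>0$ and $A=D(s)$. For every column $\tau\in(0,\infty)^N$, the eigenvalues
$\lambda_1\geq\dots\geq\lambda_N$ of $A^2-\tau\tau^\top$ satisfy
\begin{equation}\label{b1}
s_1^2>\lambda_1>s_2^2>\dots>s_N^2>\lambda_N
\end{equation}
and $\tau^\top(A^2-\lambda_k)^{-1}\tau=1$.
Every sequence satisfying \eqref{b1} arises from exactly one such $\tau$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{b2}
\prod_{k=1}^N\frac{\lambda_k-\lambda}{s_k^2-\lambda}
=\frac{\det(A^2-\tau\tau^\top-\lambda)}{\det(A^2-\lambda)}
=1-\sum_{j=1}^N\frac{\tau_j^2}{s_j^2-\lambda}.
\end{equation}
The right side changes sign on each of the $N$ intervals $(s_{j+1}^2,s_j^2)$ and
$(-\infty,s_N^2)$, which gives the first assertion.
Conversely, given \eqref{b1}, the product in \eqref{b2} has a unique partial fraction
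expansion of the form on the right, with
\[
\tau_j^2=\frac{\prod_k(s_j^2-\lambda_k)}{\prod_{i\neq j}(s_j^2-s_i^2)}.
\]
This is positive, as the numerator and the denominator each have $j-1$ negative factors.
\end{proof}

For the rest of this section, assume \eqref{a3}. Let $\tau$ correspond to
$\lambda_k=\wt s_k^2$, and put $B=(A^2-\tau\tau^\top)^{1/2}\geq0$. Thus
\begin{equation}\label{b3}
\abs{Ax}^2-\abs{Bx}^2=\abs{\tau^\top x}^2,\qquad x\in\bbC^N.
\end{equation}
Let $v_k=\varkappa_k(A^2-\wt s_k^2)^{-1}\tau$, where $\varkappa_k>0$ is chosen so that
$\abs{v_k}=1$. By the lemma, $\tau^\top v_k=\varkappa_k$, and hence
$B^2v_k=\wt s_k^2v_k$. So the matrix $V$ with columns $v_k$ is real and orthogonal, and
\begin{equation}\label{b4}
V_{jk}=\frac{\tau_j\varkappa_k}{s_j^2-\wt s_k^2},\qquad
B=VD(\wt s)V^\top,\qquad \tau=V\varkappa.
\end{equation}

\begin{lemma}\label{lma.AB}
The matrix $A-B$ is positive definite.
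\end{lemma}

\begin{proof}
Let $(A-B)x=\lambda x$ with $0\neq x\in\bbR^N$. By \eqref{b3},
\[
\abs{\tau^\top x}^2=\jap{(A-B)x,(A+B)x}=\lambda\jap{x,(A+B)x},
\]
so $\lambda\geq0$. If $\lambda=0$, then $\tau^\top x=0$, and therefore $A^2x=B^2x=BAx$.
Thus $\Ker(A-B)$ is invariant under $A$. If it were non-trivial, it would contain an
eigenvector of $A$, and then $A$ and $B$ would share an eigenvalue, contrary to \eqref{a3}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.cauchy}}

Put
\begin{equation}\label{b5}
\Psi=D(\zeta),\qquad \wt\Psi=VD(\wt\zeta)V^\top,\qquad M=A-z\Psi\wt\Psi B.
\end{equation}
Both $\Psi$ and $\wt\Psi$ are contractions, equal to their transposes.
The first commutes with $A$ and the second with $B$. By \eqref{b4},
\begin{equation}\label{b6}
D(\tau)\scrC D(\varkappa)=AV-z\Psi VD(\wt\zeta)D(\wt s)=MV.
\end{equation}
By Lemma~\ref{lma.AB}, the matrix $Q=B^{1/2}A^{-1/2}$ has norm less than one. Since
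\[
M=A^{1/2}\bigl(I-z\Psi Q^\top\wt\Psi Q\bigr)A^{1/2},
\]
the Neumann series shows that $M$ is invertible, with
$\norm{M^{-1}}\leq s_N^{-1}(1-\norm{Q}^2)^{-1}$. It remains to use \eqref{b6}.
\qed

\subsection{The inversion formulas in terms of $A$ and $B$}\label{sec.b3}

Now let $\psi_j$, $\wt\psi_k$ be inner functions, and take $\zeta_j=\psi_j(z)$,
$\wt\zeta_k=\wt\psi_k(z)$ in \eqref{b5}. Then $M^{-1}$ is bounded and analytic in $\bbD$,
and so are the columns
\[
\bp=(M^\top)^{-1}\tau,\qquad \wt\bp=V^\top\Psi\bp,
\]
whose entries we denote by $p_j$ and $\wt p_k$.
As $M^\top=A-zB\wt\Psi\Psi$, the definition of $\bp$ reads
\begin{equation}\label{b7}
\tau=A\bp-zVD(\wt s)D(\wt\psi)\wt\bp.
\end{equation}
Using \eqref{b6} and $M\Psi=\Psi M^\top$, we get
\begin{equation}\label{b8}
\begin{split}
\scrC^\top D(\tau)\bp&=D(\varkappa)^{-1}V^\top M^\top\bp=D(\varkappa)^{-1}V^\top\tau=\bone,
\\
\scrC D(\varkappa)\wt\bp&=D(\tau)^{-1}M\Psi\bp=D(\tau)^{-1}\Psi\tau=\bpsi.
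\end{split}
\end{equation}
In particular,
\begin{equation}\label{b9}
\jap{\scrC^{-1}\bpsi,\bone}=\varkappa^\top\wt\bp=\tau^\top\Psi\bp.
\end{equation}

\section{The direct problem and the inversion formulas}\label{sec.c}

In this section $u\not\equiv0$ and $H_u^2$ has finite spectrum.

\subsection{Proof of Proposition~\ref{prp.direct}(i)}

Write $u=u_1+\dots+u_N$ with $0\neq u_j\in E_H(s_j)$ and $s_1>\dots>s_N$.
Then $\Sigma_H(u)=\{s_j\}$. We have $s_N>0$, because $(u,f)=(H_uf,1)=0$ for
$f\in\Ker H_u=E_H(0)$. Put $\tau_j=\norm{u_j}$ and $A=D(s)$, and define the isometry
\[
J:\bbC^N\to\calH^2,\qquad Jx=\sum_{j=1}^N x_ju_j/\tau_j.
\]
Then $J\tau=u$ and $H_u^2J=JA^2$, so \eqref{a1} gives
\[
K_u^2J=J(A^2-\tau\tau^\top).
\]
Hence the eigenvalues of $A^2-\tau\tau^\top$ are non-negative; call them $\wt s_k^2$,
with $\wt s_k\geq0$. By Lemma~\ref{lma.rankone}, they satisfy \eqref{a3}, and $\tau$ is the
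vector attached to $\{s_j\}$, $\{\wt s_k\}$ in Section~\ref{sec.b}.
By \eqref{b4}, $u=\sum_k\varkappa_kJv_k$, where $0\neq Jv_k\in E_K(\wt s_k)$.
It follows that $\Sigma_K(u)=\{\wt s_k\}$ and $\wt u_k=\varkappa_kJv_k$.
\qed

\subsection{Proof of Proposition~\ref{prp.direct}(ii)}

\begin{lemma}\label{lma.inner}
Let $a,b\in\calH^2$ have the same non-zero norm. Suppose that for some closed subspace
$G\subset\calH^2$ we have an equality of orthogonal sums
$\bbC a\oplus zG=\bbC b\oplus G$. Then $b/a$ is an inner function.
\end{lemma}

\begin{proof}
We may assume that $\norm{a}=\norm{b}=1$. If $\Pi$ is the orthogonal projection onto $G$,
then $S\Pi S^*$ is the one onto $zG$. Projecting $e_w$ onto both sums and comparing norms,
we obtain
\[
\abs{a(w)}^2+\abs{w}^2\norm{\Pi e_w}^2=\abs{b(w)}^2+\norm{\Pi e_w}^2,\qquad w\in\bbD.
\]
So $\abs{b}\leq\abs{a}$ in $\bbD$, and $b/a$ extends to an analytic function bounded by one.
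Since $\norm{a}=\norm{b}$ and $a\neq0$ a.e.\ on $\bbT$, we have $\abs{b/a}=1$ a.e.\ on $\bbT$.
\end{proof}

Let $s>0$. By \eqref{a1}, the spaces $E_H(s)\cap u^\perp$ and $E_K(s)\cap u^\perp$ coincide.
Call this space $F$, and put $G=K_uF$. Then $G$ is closed, and $H_uF=zG$ by \eqref{a1}.

If $s=s_j$, then $s\notin\Sigma_K(u)$, so $F=E_K(s)$ and $G=F$.
Applying the involution $s^{-1}H_u$ to $E_H(s)=\bbC u_j\oplus F$, we get
\[
\bbC h_j\oplus zG=\bbC u_j\oplus G.
\]
If $s=\wt s_k$, then $s\notin\Sigma_H(u)$, so $F=E_H(s)$ and $zG=F$.
Applying the involution $s^{-1}K_u$ to $E_K(s)=\bbC\wt u_k\oplus F$, we get
\[
\bbC\wt u_k\oplus zG=\bbC\,s^{-1}K_u\wt u_k\oplus G.
\]
In both cases Lemma~\ref{lma.inner} gives the corresponding relation in \eqref{a4}.
Finally, if $\wt s_N=0$, then $K_u\wt u_N=0$.
\qed

\subsection{Proof of Theorem~\ref{thm.main}(i)}

Let $\bq=D(\tau)^{-1}\bh$. For $x\in\bbR^N$, the relations $u_j=\psi_jh_j$ and
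$H_uu_j=s_jh_j$ give
\[
Jx=x^\top\Psi\bq,\qquad H_uJx=x^\top A\bq.
\]
Take $f=Jv_k$ in the first identity \eqref{a1}. As $K_uf=\wt s_k\wt\psi_kf$ by \eqref{a4},
we obtain
\[
v_k^\top A\bq=z\wt s_k\wt\psi_k\,v_k^\top\Psi\bq+v_k^\top\tau
=v_k^\top(zB\wt\Psi\Psi\bq+\tau).
\]
This holds for all $k$, so $M^\top\bq=\tau$, that is, $\bq=\bp$.
Thus $\bh=D(\tau)\bp$ and $\wt u_k=\varkappa_kv_k^\top\Psi\bp=\varkappa_k\wt p_k$.
Now \eqref{a6} follows from \eqref{b8} and Theorem~\ref{thm.cauchy},
and \eqref{a7} follows from $u=\sum_k\wt u_k$.
\qed

\section{Surjectivity of the spectral map}\label{sec.d}

Fix numbers satisfying \eqref{a3} and inner functions $\psi_j$, $\wt\psi_k$.
We use the notation of Section~\ref{sec.b3} and define $u$ by \eqref{a7}.
By Theorem~\ref{thm.cauchy} and Cramer's rule, $u$ is a bounded rational function of
$z$, $\psi_j(z)$, $\wt\psi_k(z)$. In particular, $u\in\calH^\infty\subset\BMOA(\bbT)$.

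\subsection{The decomposition of $H_u$ and $K_u$}

\begin{lemma}\label{lma.dec}
Identities \eqref{a8} and \eqref{a9} hold.
\end{lemma}

\begin{proof}
By \eqref{b9}, $u(z)=\bp(z)^\top\Psi(z)\tau$. Substitute for $\tau$ the right side of
\eqref{b7}, evaluated at another point $w\in\bbD$. Since $\bp^\top\Psi V=\wt\bp^\top$,
this gives
\[
u(z)=\sum_j s_jp_j(z)p_j(w)\,\psi_j(z)-\sum_k\wt s_k\wt p_k(z)\wt p_k(w)\,w\wt\psi_k(w).
\]
Exchanging $z$ and $w$, we also have
\[
u(w)=\sum_j s_jp_j(z)p_j(w)\,\psi_j(w)-\sum_k\wt s_k\wt p_k(z)\wt p_k(w)\,z\wt\psi_k(z).
\]
Insert these two expressions into \eqref{a2}, and use \eqref{a2} again for the symbols
$\psi_j$ and $\wt\psi_k$. The result is
\begin{align*}
H_ue_w&=\sum_j s_jp_j(w)\,p_j\,H_{\psi_j}e_w
+\sum_k\wt s_k\,w\wt p_k(w)\,z\wt p_k\,K_{\wt\psi_k}e_w,
\\
K_ue_w&=\sum_j s_jp_j(w)\,p_j\,K_{\psi_j}e_w
+\sum_k\wt s_k\wt p_k(w)\,\wt p_k\,H_{\wt\psi_k}e_w.
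\end{align*}
Since $T_a^*e_w=\overline{a(w)}e_w$ and the Hankel operators are anti-linear, these are
\eqref{a8} and \eqref{a9} applied to $e_w$. The functions $e_w$ span a dense subspace,
so the proof is complete.
\end{proof}

\subsection{Orthogonality}

Consider the external orthogonal sums
\[
X=\Bigl(\bigoplus_j\Ran H_{\psi_j}\Bigr)\oplus\Bigl(\bigoplus_k\Ran K_{\wt\psi_k}\Bigr),
\qquad
\wt X=\Bigl(\bigoplus_j\Ran K_{\psi_j}\Bigr)\oplus\Bigl(\bigoplus_k\Ran H_{\wt\psi_k}\Bigr).
\]
We write their elements as pairs $(\bbf,\bg)$ of columns in
$\calH^2_N=\calH^2\otimes\bbC^N$. Define $W:X\to\calH^2$ and $\wt W:\wt X\to\calH^2$ by
\[
W(\bbf,\bg)=\bp^\top\bbf+z\wt\bp^\top\bg,\qquad
\wt W(\bbf,\bg)=\bp^\top\bbf+\wt\bp^\top\bg.
\]

\begin{lemma}\label{lma.iso}
The operators $W$ and $\wt W$ are isometric.
\end{lemma}

\begin{proof}
1)
Put $\Theta=z\Psi\wt\Psi$. This matrix is unitary a.e.\ on $\bbT$, and $M=A-\Theta B$.
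We claim that
\begin{equation}\label{d1}
\norm{\bp^\top\by}=\norm{\by}\quad\text{ for all }\by\in\calH^2_N\ominus\Theta\calH^2_N.
\end{equation}
Indeed, let $\bx=M^{-1}\by\in\calH^2_N$. Then $\bp^\top\by=\tau^\top\bx$ and
\[
A\bx=\by+\Theta B\bx.
\]
The two terms on the right are orthogonal, so $\norm{A\bx}^2=\norm{\by}^2+\norm{B\bx}^2$.
Integrating \eqref{b3} over $\bbT$, we conclude that $\norm{\tau^\top\bx}^2=\norm{\by}^2$.

2)
Multiplication by $\Psi V$ is isometric on $\calH^2_N$, and
$\Theta\calH^2_N=z\Psi VD(\wt\psi)\calH^2_N$.
For $(\bbf,\bg)\in X$ we have
\[
W(\bbf,\bg)=\bp^\top(\bbf+z\Psi V\bg),\qquad
\bbf\perp z\Psi\calH^2_N,\qquad \bg\perp D(\wt\psi)\calH^2_N.
\]
Hence $\bbf$ and $z\Psi V\bg$ are orthogonal to each other and to $\Theta\calH^2_N$.
By \eqref{d1}, $\norm{W(\bbf,\bg)}^2=\norm{\bbf}^2+\norm{\bg}^2$.
For $(\bbf,\bg)\in\wt X$ we have
\[
\wt W(\bbf,\bg)=\bp^\top(\bbf+\Psi V\bg),\qquad
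\bbf\perp\Psi\calH^2_N,\qquad \bg\perp zD(\wt\psi)\calH^2_N,
\]
and the same reasoning applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}(ii)}

1)
The operators $H_\theta$ and $K_\theta$ vanish on the orthogonal complements of their ranges.
Therefore \eqref{a8} says that $H_u=WLW^*$, where
\[
L=\Bigl(\bigoplus_j s_jH_{\psi_j}\Bigr)\oplus\Bigl(\bigoplus_k\wt s_kK_{\wt\psi_k}\Bigr)
\quad\text{ on }X.
\]
As $W^*W=I$, we get $H_uW=WL$ and $H_u^2=WL^2W^*$. On the summands of $X$, the operator $L^2$
is multiplication by the distinct numbers $s_j^2$, $\wt s_k^2$.
So $H_u^2$ has finite spectrum, and
\begin{equation}\label{d2}
E_H(s_j)=p_j\Ran H_{\psi_j},\qquad
H_u(p_jf)=s_jp_jH_{\psi_j}f\quad\text{for } f\in\Ran H_{\psi_j}.
\end{equation}
In the same way, \eqref{a9} and $\wt W^*\wt W=I$ give
\begin{equation}\label{d3}
E_K(\wt s_k)\supset\wt p_k\Ran H_{\wt\psi_k},\qquad
K_u(\wt p_kg)=\wt s_k\wt p_kH_{\wt\psi_k}g\quad\text{for } g\in\Ran H_{\wt\psi_k},
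\end{equation}
and the inclusion is an equality if $\wt s_k>0$.

2)
By \eqref{b9},
\[
u=\sum_j\tau_jp_j\psi_j=\sum_k\varkappa_k\wt p_k.
\]
Take $f=\psi_j$ in \eqref{d2} and $g=1$ in \eqref{d3}. We see that
$p_j\psi_j\in E_H(s_j)$ and $\wt p_k\in E_K(\wt s_k)$, and by Lemma~\ref{lma.iso} these are
unit vectors. Hence $\Sigma_H(u)=\{s_j\}$, $\Sigma_K(u)=\{\wt s_k\}$, and
\[
u_j=\tau_jp_j\psi_j,\qquad \wt u_k=\varkappa_k\wt p_k.
\]
The same choice of $f$ and $g$ gives $h_j=\tau_jp_j$ and
$K_u\wt u_k=\wt s_k\wt\psi_k\wt u_k$, which is \eqref{a4}.
Thus $u$ has the prescribed spectral data. Uniqueness follows from part (i).
\qed

\begin{remark}\label{rmk.same}
In \cite{GP}, the functions $\psi_j$ and $\wt\psi_k$ (for $\wt s_k>0$) are defined by
requiring \eqref{d2} and \eqref{d3}, the latter with equality. The multipliers there are the
normalised projections of $1$ onto $E_H(s_j)$ and of $u$ onto $E_K(\wt s_k)$.
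These are our $p_j$ and $\wt p_k$: the orthogonal projection $P_j$ onto $E_H(s_j)$ commutes
with $H_u$, so $h_j=s_j^{-1}H_uP_jH_u1=s_jP_j1$.
Setting $f=g=1$ shows that the definition of \cite{GP} implies \eqref{a4}.
Conversely, by Theorem~\ref{thm.main}(i) every non-zero symbol for which $H_u^2$ has finite
spectrum is of the form studied in this section, so the functions in \eqref{a4} satisfy
\eqref{d2} and \eqref{d3}. The two definitions therefore agree.

Also, in \cite{GP} the spaces $E_H(0)$ and $E_K(0)$ are intersected with $\Ran H_u$.
This changes neither the sets $\Sigma_H(u)$, $\Sigma_K(u)$ nor the projections of $u$,
because $\Ker H_u$ is contained in $\Ker K_u$ and is orthogonal to $u$.
\end{remark}

\end{document}
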